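\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{The primes dividing the iterates of Euler's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Euler chain of $n$ is the sequence $n,\phi(n),\phi(\phi(n)),\ldots$ In 1990, Erd\H{o}s, Granville, Pomerance, and Spiro conjectured that a prime $q$ divides a term of this sequence for almost all $n\leq x$ if $q<(\log x)^{1-\epsilon}$, and for almost no $n\leq x$ if $q>(\log x)^{1+\epsilon}$. We prove that their conjecture follows from the Elliott--Halberstam conjecture. Without any hypothesis, we prove it with the exponents $1-\epsilon$ and $1+\epsilon$ replaced by $0.64$ and an absolute constant. Earlier results give the second statement only for $q$ larger than about $\exp((\log x)^{0.95})$.
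\end{abstract}

\tableofcontents

\section{Introduction}

Let $\phi_k$ be the $k$-th iterate of Euler's function, with $\phi_0(n)=n$, and let $\log_k$ be the $k$-th iterate of the logarithm. The letters $p$, $q$, and $\ell$ always denote primes. This article studies the proportion
\begin{align*}
\varrho_q(x)=\frac1x\Big|\big\{n\leq x:q\text{ divides }\phi_k(n)\text{ for some }k\geq0\big\}\Big|\,.
\end{align*}
Erd\H{o}s, Granville, Pomerance, and Spiro~\cite[Conjecture~1]{EGPS} conjectured that $\varrho_q(x)\to1$ uniformly for $q<(\log x)^{1-\epsilon}$, and that $\varrho_q(x)\to0$ uniformly for $q>(\log x)^{1+\epsilon}$.

Call \textit{chain} a sequence of primes $p_0,\ldots,p_j$, with $j\geq0$, such that $p_i\equiv1\pmod{p_{i-1}}$ for $1\leq i\leq j$. Let $\cA_q$ be the set of primes at which some chain starting from $q$ ends. Equivalently, $p\in\cA_q$ when $q$ is a label in the \textit{Pratt tree} of $p$, in which the children of a prime $p'$ are the prime factors of $p'-1$. By the product formula for $\phi$, the prime $q$ divides some $\phi_k(n)$ if and only if $n$ has a prime factor in $\cA_q$. In particular,
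\begin{align*}
\varrho_q(x)\leq S_q(x):=\sum_{p\leq x,\ p\in\cA_q}\frac1p\,.
\end{align*}

Say that the primes have \textit{level} $\vartheta\in(0,1]$ if, for all $\vartheta'<\vartheta$ and $K>0$,
\begin{align}
\sum_{d\leq X^{\vartheta'}}\max_{Y\leq X}\left|\pi(Y;d,1)-\frac{\mathrm{li}(Y)}{\phi(d)}\right|\ll_{\vartheta',K}\frac{X}{(\log X)^K}\,.\label{eq:level}
\end{align}
The Bombieri--Vinogradov theorem gives level $1/2$, and the Elliott--Halberstam conjecture (EH) asserts level $1$. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that, as $x\to\infty$ and uniformly in $q$,
\begin{align*}
\varrho_q(x)\longrightarrow\begin{cases}1&\text{if }q\leq(\log x)^{0.64}\,,\\0&\text{if }q\geq(\log x)^{C_0}\,.\end{cases}
\end{align*}
Under EH, the exponents $0.64$ and $C_0$ can be replaced by $1-\epsilon$ and $1+\epsilon$, for any $\epsilon>0$.
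\end{thm}

The conjecture itself is thus proved only conditionally. What we prove unconditionally is that the threshold lies between two powers of $\log x$. The two halves of Theorem~\ref{thm:main} follow from quantitative statements, of which the second is the harder.

\begin{thm}\label{thm:lower}
Assume that the primes have level $\vartheta$, and fix $c>0$ with $c<\vartheta^c$. Then, uniformly for $q\leq(\log x)^c$, we have $\varrho_q(x)=1-O(1/\log_2x)$.
\end{thm}

\begin{thm}\label{thm:upper}
There is an absolute constant $\theta_0$ such that, for all $\epsilon>0$, all primes $q$, and all $x\geq3$,
\begin{align*}
S_q(x)\ll_\epsilon\frac{(\log x)^{\theta_0}}{q^{1-\epsilon}}\,.
\end{align*}
Under EH, $\theta_0$ can be replaced by any $\theta>1$, the implied constant then also depending on $\theta$.
\end{thm}

\subsection{Overview of the proofs}

Heuristically, the primes congruent to $1$ modulo $p$ have relative density $1/p$. The derivative of $S_q(x)$ with respect to $\log_2x$ should then be $S_q(x)$ itself, which suggests that $S_q(x)\approx(\log x)/q$ while this quantity is small. For Theorem~\ref{thm:lower}, it is enough to make a part of this growth rigorous. For Theorem~\ref{thm:upper}, every step of a chain must be controlled, including steps from $p$ to $mp+1$ with $m$ very small, about which EH says nothing.

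Our use of stochastic domination is in the spirit of Corsini's study of record-biased trees~\cite{Cor}. There, the tree is cut into a spine and the subtrees hanging from it. The sizes along the spine are dominated by products of independent Beta variables, the hanging subtrees are estimated given the spine, and a moment bound sums over all positions. The bias of the model then only affects a constant in front of a logarithm. Here, the steps with a large multiplier $m$ play the role of the spine, and each carries a run of steps with small multipliers. We dominate the ratio of consecutive logarithms along the spine by a constant multiple of the uniform law, whose moment of order $\theta-1$ is $1/\theta$, and show that the runs are negligible given the spine. The constant lost by the sieve then only affects the exponent of $\log x$, and under EH this loss disappears.

The domination fails for a sparse set of primes, which gives the second term in the next bound. Throughout the paper, when a number $y$ is given, we write
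\begin{align*}
t=\log y\,,\qquad\tau=\log t\,,\qquad D=t/\tau^8\,.
\end{align*}

\begin{prop}\label{prop:large}
There is an absolute constant $\theta_0>1$ such that, for all large $y$, all $q\leq y$, and all $x\geq3$,
\begin{align*}
S_q(x)\ll(\log x)^{\theta_0}\Big(\tau S_q(y)+e^{-t/\tau^9}\Big)\,.
\end{align*}
Under EH, for any fixed $\theta>1$ and $K>0$, we also have $S_q(x)\ll(\log x)^{\theta}\big(\tau S_q(y)+t^{-K}\big)$.
\end{prop}

This is useful once $t$ exceeds $(\log q)(\log_2q)^{10}$. For smaller $t$, we start from a theorem of Ford, Konyagin, and Luca~\cite[Theorem~1]{FKL}: for every prime $p$ and every $X\geq20$, the number $N(X;p)$ of chains starting from $p$ and ending at a prime at most $pX$ satisfies
\begin{align}
N(X;p)\leq X\exp\left(\frac{\log X\,(\log_3X+O(1))}{\log_2X}\right)\,.\label{eq:FKL}
\end{align}
It shows that $S_q(y)\leq q^{-1+o(1)}$ up to $t=(\log q)(\log_2q)^{0.95}$. The following result bridges the two ranges.

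\begin{prop}\label{prop:middle}
For all large $y$, all $u\in[\tau^{0.9},\tau^{11}]$, and all $q\leq y$,
\begin{align*}
S_q(y^2)\leq\exp\left(\frac{2t}{u\sqrt\tau}\right)\Big(S_q(y)+e^{-t/u}\Big)\,.
\end{align*}
\end{prop}

Section~\ref{sec:properties} bounds the number of ways to continue a chain from a typical prime. Section~\ref{sec:threshold} proves the two propositions and the theorems.

We encode chains as follows. A \textit{word} is a finite sequence $w=(m_1,\ldots,m_j)$ of integers at least $2$, called multipliers. Applying the maps $n\mapsto m_in+1$ in order gives the linear form $w(n)=A(w)n+B(w)$, where
\begin{align}
A(w)=m_1\cdots m_j\,,\qquad\frac{B(w)}{A(w)}=\sum_{1\leq i\leq j}\frac1{m_1\cdots m_i}<1\,.\label{eq:word}
\end{align}
Say that $w$ is \textit{realized at $p$} if $w'(p)$ is prime for every prefix $w'$ of $w$. The chains starting from an odd prime $p$ correspond to the words realized at $p$, and $p/w(p)\leq1/A(w)$. The letter $C$ denotes an absolute constant which may change from line to line.

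\subsection{Related work}

The closest earlier work is~\cite{FKL}. Besides \eqref{eq:FKL}, it proves that the Pratt tree of almost every $p$ has height at most $(\log p)^{0.9503}$, and it settles Conjecture~2 of~\cite{EGPS}. Its authors note that the upper half of Conjecture~1 would follow from their own conjecture $N(X;p)\ll X$. They also note that the arguments of~\cite{EGPS} give the lower half with a small unspecified exponent. Combining their height bound with the iterated Brun--Titchmarsh inequality, as in Harland's work~\cite{Har}, gives $\varrho_q(x)\to0$ for $q\geq\exp((\log x)^{0.951})$. We know of no smaller threshold in the literature, even under EH. The prime factors of Euler chains also appear in work on radical extensions~\cite{LP} and on Carmichael's function~\cite{MP}.

A recent preprint~\cite{OAI} proves the Poisson--Dirichlet law for the prime factors of $p-1$, another conjecture of~\cite{FKL}. We do not use it: convergence in distribution gives no information on a set as sparse as $\cA_q$.

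Two of our tools have clear antecedents. The transfer matrix on residue classes in Section~\ref{subsec:blocks}, and the formula for its row sums, come from~\cite[Section~2]{FKL}. The idea of beating the Brun--Titchmarsh inequality for almost all moduli goes back to Hooley~\cite{Hoo}, and the variance of sieve weights in short intervals was studied by Friedlander~\cite{Fri}. We need exceptional sets far smaller than a variance provides, and obtain them by testing many groups of forms at once.

\section{Properties of prime chains}\label{sec:properties}

We use the following standard facts, for which we refer to~\cite{IK,MV}. The Brun--Titchmarsh inequality states that $\pi(X;d,1)\leq2X/(\phi(d)\log(X/d))$ for $X>d$. It implies, for $X\geq16$, that
\begin{align}
\sum_{p\leq X,\ p\equiv1\ (d)}\frac1p\ll\frac{\log_2X}{\phi(d)}\,.\label{eq:BT}
\end{align}
For every positive integer $N$ and every $R\geq1$,
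\begin{align}
\sum_{d\leq R,\ (d,N)=1}\frac{\mu^2(d)}{\phi(d)}\geq\frac{\phi(N)}N\log R\,.\label{eq:phi}
\end{align}
Finally, partial summation over dyadic ranges turns \eqref{eq:level} into
\begin{align}
\sum_{d\leq X^{\vartheta'}}\mathcal{E}(d,X)\ll\frac1{(\log X)^K}\,,\quad\text{where}\quad\mathcal{E}(d,X)=\sup_{X'\geq X}\Bigg|\sum_{\substack{X<p\leq X'\\p\equiv1\ (d)}}\frac1p-\frac{\log_2X'-\log_2X}{\phi(d)}\Bigg|\,.\label{eq:loglevel}
\end{align}

\subsection{Sieving several linear forms}

A \textit{form} is a map $n\mapsto an+b$ with positive integer coefficients. The \textit{determinant} of two forms $an+b$ and $a'n+b'$ is $ab'-a'b$.

\begin{lemma}\label{lem:sieve}
Consider $k\geq1$ pairwise non-proportional forms with coefficients at most $H$. For $Y\geq16$, the number of $n\in(Y,2Y]$ at which they are all prime is at most
\begin{align*}
Y\left(\frac{Ck\log_2(H^{k^2}Y)}{\log Y}\right)^k\,.
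\end{align*}
\end{lemma}

\begin{proof}
Let $\Delta\leq H^{k^2}$ be the absolute value of the product of all leading coefficients and determinants. For each $\ell\leq\sqrt Y$ not dividing $\Delta$, the integers we count avoid $k$ distinct classes modulo $\ell$. We may assume that $k<\ell$, since otherwise there are none. The large sieve bounds their number by $3Y/J$, where
\begin{align*}
J=\sum_{\substack{d\leq\sqrt Y\\(d,\Delta)=1}}\mu^2(d)\prod_{\ell\mid d}\frac k{\ell-k}\geq\sum_{\substack{d_1,\ldots,d_k\leq Y^{1/(2k)}\\(d_1\cdots d_k,\Delta)=1}}\frac{\mu^2(d_1\cdots d_k)}{\phi(d_1)\cdots\phi(d_k)}\,.
\end{align*}
Sum over one $d_i$ at a time, using \eqref{eq:phi} and the bound $\phi(N)/N\gg1/\log_2(\Delta Y)$ for $N\leq\Delta Y$.
\end{proof}

The next lemma says that sieve weights attached to different forms can be treated as independent. Let $\mathcal F$ be a set of $F$ forms and let $R\geq2$. Let $\cP$ be a set of primes in $(4F^2,R]$, none of which divides a leading coefficient or the determinant of two distinct forms of $\mathcal F$. Put $g(\ell)=1/(\ell-F+1)$, so that $1/\ell\leq g(\ell)\leq2/\ell$. Let
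\begin{align*}
\nu(v)=\Big(\sum_{d\mid v}\lambda_d\Big)^2
\end{align*}
be Selberg's majorant for the density $g$. Thus $\lambda_1=1$, $|\lambda_d|\leq1$, and $\lambda_d$ is supported on squarefree $d\leq R$ composed of primes of $\cP$. In particular, $\nu(v)=1$ when $v$ is a prime larger than $R$.

Let $\tilde\nu$ be the random value of $\nu(v)$ obtained by declaring, independently for each $\ell\in\cP$, that $\ell\mid v$ with probability $g(\ell)$. Its mean $\bar\nu$ is the reciprocal of $\sum_d\prod_{\ell\mid d}g(\ell)/(1-g(\ell))$, summed over the same $d$. Hence $\bar\nu\leq1$ and, by \eqref{eq:phi} and by expanding the fourth power,
\begin{align}
\bar\nu\leq\frac1{\log R}\prod_{\ell\leq R,\ \ell\notin\cP}\Big(1-\frac1\ell\Big)^{-1}\,,\qquad\E[\tilde\nu^2]\leq\prod_{\ell\in\cP}\big(1+15g(\ell)\big)\ll(\log R)^{30}\,.\label{eq:nu}
\end{align}

\begin{lemma}\label{lem:decouple}
Let $\Psi$ be a non-negative polynomial of degree at most $k$ in variables indexed by $\mathcal F$, and let $\|\Psi\|$ be the sum of the absolute values of its coefficients. Let $\mathcal I$ be a finite arithmetic progression whose difference has no prime factor in $\cP$. If $(\tilde\nu_f)_{f\in\mathcal F}$ are independent copies of $\tilde\nu$, then
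\begin{align*}
\frac1{|\mathcal I|}\sum_{n\in\mathcal I}\Psi\Big(\big(\nu(f(n))\big)_f\Big)\leq2\,\E\Big[\Psi\big((\tilde\nu_f)_f\big)\Big]+\frac{\|\Psi\|R^{2k}}{|\mathcal I|}\,.
\end{align*}
\end{lemma}

\begin{proof}
After expansion, the summand is a linear combination of indicators of residue classes, whose moduli are products of primes of $\cP$. The absolute values of the coefficients sum to at most $\|\Psi\|R^{2k}$. At the cost of the last term, we may thus take $n$ uniform modulo $\prod_{\ell\in\cP}\ell$.

The events $\{\ell\mid f(n)\}$ are then independent across $\ell$. For a given $\ell$, they are disjoint and each has probability $1/\ell$. Since $g(\ell)/(1-g(\ell))=1/(\ell-F)$, this is exactly the independent model conditioned on no $\ell$ dividing two forms. The conditioning event has probability at least $1-\sum_{\ell>4F^2}2F^2/\ell^2\geq1/2$, and $\Psi\geq0$.
\end{proof}

\subsection{Steps from a typical prime}

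We first bound single steps with a large multiplier.

\begin{prop}\label{prop:step}
Let $y$ be large. All but at most $ye^{-D}$ primes $p\in(y,2y]$ have the following property. For every power of two $M$ with $s=\log M\in[\tau^6/2,t]$,
\begin{align*}
\frac1M\Big|\big\{m\in(M,2M]:mp+1\text{ is prime}\big\}\Big|\ll\frac1t+\frac D{st}\,.
\end{align*}
\end{prop}

\begin{proof}
If $s\geq t/1000$, this follows from the Brun--Titchmarsh inequality, so assume $s<t/1000$. Let $N$ be the power of two in $[\sqrt{M/2},\sqrt M]$, which exceeds any fixed power of $t$. Split $(M,2M]$ into $M/N$ intervals of length $N$, and put
\begin{align*}
r=\lceil40D/s\rceil\,,\qquad R=y^{1/(10r)}\,,\qquad V=N^{1/10}\,.
\end{align*}
Any $r$ of the intervals give $F=rN\leq M$ forms $mn+1$. Let $\cP$ consist of all primes in $(4M^2,R]$. The majorant $\nu$ does not depend on the choice of intervals, and $\bar\nu\ll s/\log R\ll(s+D)/t$ by \eqref{eq:nu}. For each interval $I$, let
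\begin{align*}
\Psi_I(n)=\sum_{d\leq V}\ \sum_{a\bmod d}\Bigg(\sum_{m\in I,\ m\equiv a\ (d)}\big(\nu(mn+1)-\bar\nu\big)\Bigg)^2\,,
\end{align*}
and call $I$ \textit{bad for $n$} if $\Psi_I(n)>N^{1.5}$. In the independent model, $\Psi_I$ has mean at most $VN\,\E[\tilde\nu^2]\leq N^{1.2}$.

Apply Lemma~\ref{lem:decouple} on $(y,2y]$ to the product of $\Psi_I$ over $r$ distinct intervals. The error term is at most $1$, because $\|\Psi\|\leq M^{2r}\leq y^{0.01}$ and $R^{4r}=y^{0.4}$. These $r$ intervals are therefore all bad for a proportion at most $3N^{-0.3r}$ of the integers $n$. On the other hand, if a fraction at least $1/t$ of the intervals are bad for $n$, then $r$ distinct random intervals are all bad with probability at least $(2t)^{-r}$. The proportion of such $n$ is thus at most
\begin{align*}
3\big(2tN^{-0.3}\big)^r\leq M^{-r/10}\leq e^{-4D}\,.
\end{align*}
Discard these $n$ for each of the $O(t)$ values of $M$, and let $p$ be a remaining prime.

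Let $\nu_1(v)=\sum_{d\mid v}\alpha_d$ be the usual Selberg majorant for all primes up to $\sqrt V$. It is supported on $d\leq V$, with $\sum_d|\alpha_d|\leq V$, and $\sum_{m\in I}\nu_1(mp+1)\ll N/s$. The condition $d\mid mp+1$ places $m$ in one class modulo $d$. Hence, if $I$ is not bad for $p$, the number of $m\in I$ with $mp+1$ prime is at most
\begin{align*}
\sum_{m\in I}\nu_1(mp+1)\,\nu(mp+1)\leq\bar\nu\sum_{m\in I}\nu_1(mp+1)+V\sqrt{\Psi_I(p)}\ll\frac{N(s+D)}{st}+N^{0.85}\,.
\end{align*}
The bad intervals contain at most $M/t$ integers, and the result follows.
\end{proof}

We next bound words with small multipliers. For $p\in(y,2y]$, let $X_j(p,M)$ be the sum of $1/A(w)$ over the words of length $j$ realized at $p$ whose multipliers are all at most $e^{\tau^6}$ and whose first multiplier is at least $M$.

\begin{prop}\label{prop:runs}
Let $y$ be large. For all but at most $ye^{-D/5}$ primes $p\in(y,2y]$, we have
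\begin{align*}
X_j(p,M)\leq\tau^{-j/2}+\frac{4t}M\Big(\frac23\Big)^j\qquad\text{for all }1\leq j\leq30\tau\text{ and }M\in\{2,t^2\}\,.
\end{align*}
\end{prop}

\begin{proof}
Fix $j$ and $M$, and let $r=\lceil D/j\rceil\leq t$. Consider $r$ words as above, having $k\leq2D$ distinct non-empty prefixes in total, and suppose that they are all realized at some prime $p\in(y,2y]$. In each chain, $p_{i-1}$ is the only prime factor of $p_i-1$ above $e^{\tau^6}$, so distinct prefixes take distinct prime values at $p$. These values exceed all the leading coefficients, so the $k$ forms are pairwise non-proportional. By Lemma~\ref{lem:sieve}, at most $y\rho^k$ primes $p$ realize all $r$ words, where $\rho=CD\tau/t=C\tau^{-7}$.

Expand $\sum_pX_j(p,M)^r$ and sum over the words one at a time. Let $i$ be the length of the longest prefix that the current word shares with an earlier one. If $i\geq1$, there are at most $r$ choices for this prefix, each with $1/A\leq2^{1-i}/M$. Each of the other $j-i$ multipliers creates a new prefix, and contributes a factor at most $\gamma:=\rho\tau^6=C/\tau$ after summation. Therefore $\sum_pX_j(p,M)^r\leq y\beta^r$, where
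\begin{align*}
\beta=\gamma^j+\sum_{1\leq i\leq j}\frac{r2^{1-i}}M\gamma^{j-i}\leq\gamma^j+\frac{4t}M2^{-j}\,.
\end{align*}
By Markov's inequality, at most $y(3/4)^{jr}\leq y(3/4)^D$ primes have $X_j(p,M)>(4/3)^j\beta$. A union bound over $j$ and $M$ concludes.
\end{proof}

\subsection{Blocks of steps}\label{subsec:blocks}

The exceptional sets above are too large for Proposition~\ref{prop:middle}. We now obtain smaller ones, for a weaker conclusion. In this subsection $y$ is large, $u\in[\tau^{0.9},\tau^{11}]$, and
\begin{align*}
k=200\,,\qquad\kappa=\frac1{u\sqrt\tau}\,.
\end{align*}
Call a form \textit{primitive} if its coefficients are coprime. Distinct primitive forms are not proportional.

\begin{lemma}\label{lem:spread}
Let $W$ be a random set of $k$ primitive forms with coefficients at most $y^{k+2}$, which contains any given form with probability at most $t^{-8}$. Let $\mathcal I$ be an arithmetic progression of at least $\sqrt y$ integers larger than $y$, whose difference has no prime factor above $t$. Then, for all but a proportion $e^{-2t/u}$ of the $n\in\mathcal I$,
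\begin{align*}
\mathbb P\big(f(n)\text{ is prime for all }f\in W\big)\leq C_1u^{-k}\,,
\end{align*}
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\rho=C_1u^{-k}$, and call $n$ bad if the probability exceeds $\rho$. Let $N=\lceil t\rceil$, $r=\lceil5t/(u\tau)\rceil$, and $R=y^{1/(10kr)}$, so that $\log R\asymp u\tau$. Sample $rN$ independent copies of $W$, arranged in $r$ groups of $N$. They are pairwise disjoint with probability at least $1-k(rN)^2t^{-8}$. If $n$ is bad then, with probability at least $1-re^{-\rho N/8}$, every group contains at least $\rho N/2$ sets whose forms are all prime at $n$. Both probabilities tend to $1$. We can thus fix a pairwise disjoint sample for which the second property holds for at least half of the bad $n$.

This sample has $F=krN\leq t^2$ forms. Let $\cP$ consist of the primes in $(t^6,R]$ dividing no leading coefficient and no determinant. This excludes $O(t^5)$ primes of that interval, so $\bar\nu\ll\tau/\log R\ll1/u$ by \eqref{eq:nu}. Choose $C_1$ so that $\bar\nu^k\leq\rho/4$. For each group $G$, let
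\begin{align*}
\Psi_G(n)=\Bigg(\sum_{W\in G}\Big(\prod_{f\in W}\nu(f(n))-\bar\nu^k\Big)\Bigg)^2\,.
\end{align*}
For at least half of the bad $n$, every $\Psi_G(n)$ is at least $(\rho N/4)^2$. In the independent model, $\Psi_G$ has mean at most $N\,\E[\tilde\nu^2]^k\leq N\tau^{O(1)}$. Apply Lemma~\ref{lem:decouple} to $\prod_G\Psi_G$. The error term is at most $1$, because $\|\Psi\|\leq(2N)^{2r}=y^{o(1)}$ and $R^{4kr}=y^{0.4}$. The proportion of bad $n$ is therefore at most $6(\tau^{O(1)}/N)^r\leq t^{-r/2}\leq e^{-2t/u}$.
\end{proof}

Call \textit{block} a word with multipliers at most $y$ which continues for exactly $k$ steps after its first prefix with $A\geq t^{20}$. A block has length at most $30\tau$. Any prefix of a block consists of a word with $A<t^{20}$ followed by at most $k+1$ multipliers. Since $\sum_{m\geq2}m^{-1-\kappa}\leq1/\kappa$, it follows from \eqref{eq:FKL} that, uniformly in $p$,
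\begin{align}
\sum_{\substack{w\text{ prefix of a block}\\w\text{ realized at }p}}A(w)^{-1-\kappa}\leq t^{o(1)}\,.\label{eq:crude}
\end{align}

\begin{prop}\label{prop:blocks}
There are a function $h_*$ on the primes larger than $y$, with values in $[1,e^{2\sqrt t}]$, and a set $\mathcal X$ of primes with $\sum_{p\in\mathcal X}1/p\leq e^{-t/u}$, such that every prime $p\in(y,y^2]\setminus\mathcal X$ satisfies
\begin{align*}
\sum_{\text{blocks }w\text{ realized at }p}A(w)^{-1-\kappa}\,h_*(w(p))\leq h_*(p)\,.
\end{align*}
\end{prop}

\begin{proof}
Let $z=\sqrt t$, let $P$ be the product of the primes up to $z$, and let $U=(\mathbb Z/P\mathbb Z)^\times$. Call a word \textit{admissible from} $a\in U$ if $w'(a)\in U$ for all its prefixes $w'$. A word realized at $p>y$ is admissible from the class of $p$.

\textbf{Step 1: the function.} Define the \textit{inflow} of a weighted family of words as the maximum, over $b\in U$, of the total weight of the pairs $(a,w)$ such that $w$ is admissible from $a$ and $w(a)=b$. Inflows are submultiplicative under concatenation. For $\sigma>0$, the computation in~\cite[Section~2]{FKL} shows that single multipliers, with weights $m^{-1-\sigma}$, have inflow at most
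\begin{align*}
\mathcal R(\sigma)=\frac1{2^{1+\sigma}-1}\prod_{\ell>z}\big(1-\ell^{-1-\sigma}\big)^{-1}\,.
\end{align*}
Since $\kappa\log z\leq1$, Mertens' theorem gives $\mathcal R(\kappa)\ll1/(\kappa\log z)\ll u/\sqrt\tau$. For $\sigma=4(\log\tau)/\tau$, the product is $1+O(\tau^{-2})$ and $2^{1+\sigma}-1\geq1+\sigma$, so $\mathcal R(\sigma)\leq1$. When $A<t^{20}$, we have $A^{-1-\kappa}\leq\tau^{80}A^{-1-\sigma}$. It follows that blocks, with weights $A^{-1-\kappa}$, have inflow at most
\begin{align*}
30\tau^{81}\mathcal R(\kappa)^{k+1}\leq\Gamma:=\tau^{92}\big(Cu/\sqrt\tau\big)^k\leq\tau^{2292}\,.
\end{align*}
For $a\in U$, define
\begin{align*}
h(a)=\sum_{j\geq0}(2\Gamma)^{-j}\sum_{w_1,\ldots,w_j}\big(A(w_1)\cdots A(w_j)\big)^{-1-\kappa}\,,
\end{align*}
where the inner sum is over sequences of blocks whose concatenation is admissible from $a$. The inflow bound gives $\sum_ah(a)\leq2P$, so $1\leq h\leq2P\leq e^{2z}$. Writing $\xi_w=h(w(a))/h(a)$ and splitting off the first block, we get
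\begin{align}
\sum_{\text{blocks }w\text{ admissible from }a}A(w)^{-1-\kappa}\xi_w\leq2\Gamma\,.\label{eq:doob}
\end{align}
Put $\beta=2300(\log\tau)/\tau$ and $h_*=h^{1-\beta}$. For $p\equiv a\pmod P$, we must show that the sum of $A(w)^{-1-\kappa}\xi_w^{1-\beta}$ over realized blocks is at most $1$.

\textbf{Step 2: extreme ratios.} The blocks with $\xi_w\leq t^{-1/2300}$ contribute $o(1)$, by \eqref{eq:crude}. Those with $\xi_w\geq t$ contribute at most $2\Gamma t^{-\beta}=2\Gamma\tau^{-2300}=o(1)$, by \eqref{eq:doob}. All other blocks satisfy $\xi_w^{1-\beta}\leq\tau\xi_w$.

\textbf{Step 3: the remaining blocks.} Attach to each block the forms of its $k$ longest prefixes. If the block is realized, these forms are primitive. Let $\mathcal W_a$ be the set of blocks admissible from $a$ with $\xi_w<t$ and with $k$ primitive attached forms, weighted by $A(w)^{-1-\kappa}\xi_w$. It suffices to show that its realized elements have total weight at most $\tau^{-2}$. We may assume that the total weight of $\mathcal W_a$ exceeds $\tau^{-2}$.

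Fix a form $An+B$ with $A\geq t^{20}$. We claim that it is the form of at most $\sqrt A$ words of length at most $30\tau$ admissible from $a$. Take a positive integer $n_0\equiv a\pmod P$, and let $n_i=m_in_{i-1}+1$ be its successive images under such a word. As $n_{i-1}$ is coprime to $P$, the part of $m_i$ made of primes up to $z$ is determined by $n_i$. Working down from $An_0+B$, we see that the word is determined by its length and by the way in which the prime factors of $A$ above $z$ are distributed among the multipliers. This leaves at most $(30\tau)^{1+\log A/\log z}\leq\sqrt A$ possibilities.

The elements of $\mathcal W_a$ to which this form is attached thus have weight at most $tA^{-1/2}k\kappa^{-k}\leq t^{-9}\tau^{O(1)}$. After normalizing the weights, Lemma~\ref{lem:spread} applies to the class $a$ in each interval $(Y,2Y]$ with $Y\geq y$. Outside its exceptional set, the realized elements have weight at most
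\begin{align*}
2\Gamma C_1u^{-k}\ll\tau^{92-k/2}=\tau^{-8}\,,
\end{align*}
as required. Let $\mathcal X$ collect the exceptional primes over all $a\in U$ and the $O(t)$ dyadic intervals covering $(y,y^2]$. Its reciprocal sum is $O(te^{-2t/u})$, which is at most $e^{-t/u}$.
\end{proof}

\section{The threshold for Euler chains}\label{sec:threshold}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=\log_2x$ and $T(v)=S_q(\exp e^v)$. Choose $c'>c$ and $\vartheta'<\vartheta$ with $c'<(\vartheta')^{c'}$, and put $b=\log(1/\vartheta')$. Choose $\epsilon\in(0,1/2)$ with $c'(1-2\epsilon)>c$. Since $c'<e^{-c'b}$, we can also fix $\eta>0$ such that $b/\eta$ is an integer and
\begin{align}
e^{c'\eta}<1+\eta e^{-c'b}\,.\label{eq:eta}
\end{align}

We first show that $T((1-\epsilon)L)\geq L^{-2}$ for large $x$. Suppose not, and let $\epsilon L\leq v\leq(1-\epsilon)L$. As $q\in\cA_q$, we have $T(v-b)\geq1/q\geq e^{-cL}$. A prime $p$ belongs to $\cA_q$ as soon as $p-1$ has a prime factor $p'\in\cA_q$. Count the $p$ with $v<\log_2p\leq v+\eta$ having such a factor with $\log_2p'\leq v-b$. By Bonferroni's inequality, with \eqref{eq:loglevel} for single factors and \eqref{eq:BT} for pairs,
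\begin{align*}
T(v+\eta)-T(v)\geq\eta T(v-b)-O\big(e^{-Kv}\big)-O\big(LT(v-b)^2\big)\geq\big(\eta-o(1)\big)T(v-b)\,,
\end{align*}
where we took $K=2/\epsilon$. By \eqref{eq:eta} and induction, $T(v)\geq q^{-1}e^{c'(v-\epsilon L)}$ at all points $v\in\epsilon L+\eta\mathbb Z$ of $[\epsilon L-b,(1-\epsilon)L]$. At the last such point this exceeds $1$, a contradiction.

Now let $\lambda=\epsilon L/4$ and $v\in[(1-\epsilon)L,L]$, so that $T(v)\geq L^{-2}$. Let $\omega(p)$ count the prime factors $p'\in\cA_q$ of $p-1$ with $\log_2p'\leq v$. Summing over $v+2<\log_2p\leq v+2+\lambda$, the Bombieri--Vinogradov theorem and the Brun--Titchmarsh inequality give
\begin{align*}
\sum_p\frac{\omega(p)}p\geq\frac{\lambda T(v)}2\,,\qquad\sum_p\frac{\omega(p)^2}p\ll\lambda\big(T(v)+T(v)^2\big)\,.
\end{align*}
By the Cauchy--Schwarz inequality, $T(v+2+\lambda)\gg\lambda\min\{T(v),1\}$. Three applications, starting from $v=(1-\epsilon)L$, give $S_q(\sqrt x)\geq T(L-1)\gg L$. By the Tur\'an--Kubilius inequality, only $O(x/L)$ integers $n\leq x$ have no prime factor in $\cA_q$.
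\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
Keep the notation of Section~\ref{subsec:blocks}. Consider the chains which start from a given prime and stay in $(y,y^2]\setminus\mathcal X$. Their words have $A\leq y$, and consist of at most $t$ blocks followed by a prefix of a block. Use $1/A\leq y^\kappa A^{-1-\kappa}$, Proposition~\ref{prop:blocks} for each complete block, and \eqref{eq:crude} for the remainder. This shows that the sum of $1/A$ over these chains is at most $y^\kappa e^{2\sqrt t}t^2$.

Given $p\in\cA_q\cap(y,y^2]$, choose a chain from $q$ to $p$, and let $p_0$ be its last term which is at most $y$ or belongs to $\mathcal X$. Either $p=p_0$, or the next term is $mp_0+1$ with $m\leq y^2$ and the rest of the chain is of the type just considered. Therefore
\begin{align*}
S_q(y^2)\leq\big(1+3t\cdot y^\kappa e^{2\sqrt t}t^2\big)\Big(S_q(y)+e^{-t/u}\Big)\,,
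\end{align*}
and the first factor is at most $e^{2\kappa t}$.
\end{proof}

The next lemma carries out the decomposition into a spine and hanging runs.

\begin{lemma}\label{lem:spine}
There are an absolute constant $\theta_0>1$ and a set of primes, called good, such that, for large $y$,
\begin{align}
\sum_{p>y,\ p\text{ not good}}\frac{\log_2p}p\ll e^{-t/\tau^9}\,,\label{eq:notgood}
\end{align}
and such that, with $\theta=\theta_0$, every good prime $p$ satisfies
\begin{align}
\sum_{\substack{\text{chains of good primes}\\p=p_0,\ldots,p_j}}\frac1{p_j(\log p_j)^\theta}\ll\frac{(\log p)^{1-\theta}}p\,.\label{eq:spine}
\end{align}
Under EH, for any fixed $\theta>1$, there is a set of good primes for which \eqref{eq:spine} holds and the sum in \eqref{eq:notgood} is $O_K(t^{-K})$ for all $K$.
\end{lemma}

\begin{proof}
Given $p$, let $y$ be the power of two with $p\in(y,2y]$. Call $p$ good if it is sufficiently large and is not exceptional in Proposition~\ref{prop:step} or~\ref{prop:runs}. Summing over dyadic intervals gives \eqref{eq:notgood}. All chains below consist of good primes. We restrict them to primes below an arbitrary bound, on which our estimates will not depend.

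\textbf{Runs.} Call a step from $p$ to $mp+1$ \textit{short} if $m\leq(\log p)^2$, and \textit{long} otherwise. A \textit{run} is a possibly empty sequence of short steps. Let $G(p)$ be the sum of $p/p'$ over all runs from $p$, where $p'$ is the last prime of the run. Let $G^+(p)$ be the part of this sum coming from runs of length at least $J(p)=\lceil20\log_2p\rceil$. During the first $J(p)$ steps of a run, the primes stay below $p^2$, and so the multipliers stay below $4(\log p)^2$. By Proposition~\ref{prop:runs} with $M=2$, and since $(2/3)^{J(p)}\leq(\log p)^{-8}$,
\begin{align*}
G(p)\leq C\log p+G^+(p)\,,\qquad G^+(p)\leq C(\log p)^{-7}\max_{p<p'\leq p^2}G(p')\,.
\end{align*}
A downward induction on $p$ gives
\begin{align}
G(p)\ll\log p\,,\qquad G^+(p)\ll(\log p)^{-6}\,.\label{eq:G}
\end{align}

\textbf{Pieces.} Call \textit{piece} a long step from $p$ to $p_1=mp+1$, followed by a run of some length $j\geq0$ ending at $p'$. Let $\Sigma(p)$ be the sum of $(p/p')(\log p/\log p')^\theta$ over all pieces from $p$. Every chain is a run followed by pieces. By \eqref{eq:G}, it is thus enough to show that $\Sigma(p)$ is at most a constant smaller than $1$. We distinguish four cases.

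\textbf{Case 1:} $j\geq J(p_1)$. By \eqref{eq:G}, the contribution is $\ll\sum_mm^{-1}(\log mp)^{-6}=o(1)$.

\textbf{Case 2:} $j<J(p_1)$ and $m\leq e^{\tau^6}$. The piece has length at most $30\tau$ and $m>t^2$. By Proposition~\ref{prop:runs}, the contribution is at most $\sum_{1\leq i\leq30\tau}X_i(p,t^2)=o(1)$.

\textbf{Case 3:} $1\leq j<J(p_1)$ and $m>e^{\tau^6}$. Let $m\in(M,2M]$ with $M$ a power of two, and put $s=\log M\geq\tau^6/2$ and $\zeta=s^{1/6}$. Then $\log_2p_1\ll\zeta$. Hence $j\ll\zeta$, and the multipliers of the run are at most $e^{C\zeta}$. Fix these multipliers. The $j+1$ primes from $p_1$ to $p'$ are forms in the variable $m$. By \eqref{eq:word}, they are pairwise non-proportional, with coefficients at most $pe^{C\zeta^2}$. By Lemma~\ref{lem:sieve}, they are all prime for at most $M(C\zeta^2/s)^{j+1}$ values of $m$. Summing over the multipliers of the run, the contribution of this $M$ is at most
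\begin{align*}
\sum_{j\geq1}(C\zeta)^j\Big(\frac{C\zeta^2}s\Big)^{j+1}\ll s^{-7/6}\,.
\end{align*}
The sum over $M$ is $o(1)$.

\textbf{Case 4:} $j=0$ and $m>e^{\tau^6}$. With $M$ and $s$ as above, use Proposition~\ref{prop:step} when $s\leq t$ and the Brun--Titchmarsh inequality when $s>t$. The terms $D/(st)$ sum to $O(\tau D/t)=o(1)$. The contribution is therefore at most
\begin{align*}
C\sum_M\frac1{\log p+s}\Big(\frac{\log p}{\log p+s}\Big)^\theta+o(1)\leq\frac{C_2}\theta+o(1)\,,
\end{align*}
with $C_2$ absolute. Taking $\theta_0=2C_2+2$ proves the unconditional statement.

Now assume EH and fix $\theta>1$. Only Case~4 needs to be improved. Let $\eta\in(0,1)$ and $X=y^{1+\eta}$, and require in addition that good primes satisfy $\mathcal E(p,X)\leq1/(pt)$. By \eqref{eq:loglevel}, the primes of $(y,2y]$ violating this condition have reciprocal sum $O_K(t^{-K})$ for every $K$, which gives the new form of \eqref{eq:notgood}. By Proposition~\ref{prop:step}, the steps with $p_1\leq X$ contribute at most $C\eta+o(1)$. By partial summation, the others contribute at most
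\begin{align*}
p(\log p)^\theta\left(\frac{(\log X)^{-\theta}}{\theta(p-1)}+\mathcal E(p,X)(\log X)^{-\theta}\right)\leq\frac1\theta+o(1)\,.
\end{align*}
It remains to choose $\eta$ with $C\eta+1/\theta<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\theta$ and the good primes be as in Lemma~\ref{lem:spine}. Given $p\in\cA_q\cap(y,x]$, choose a chain from $q$ to $p$, and let $p_0$ be its last term which is at most $y$ or is not good. Either $p=p_0$, or the rest of the chain consists of good primes and starts from some $p_1\equiv1\pmod{p_0}$. By \eqref{eq:spine}, the sum of $1/p$ over the primes $p\neq p_0$ associated with a given $p_0$ is
\begin{align*}
\ll(\log x)^\theta\sum_{p_1\equiv1\ (p_0)}\frac{(\log p_1)^{1-\theta}}{p_1}\ll_\theta(\log x)^\theta\,\frac{\log_2(16p_0)}{p_0}\,.
\end{align*}
Here we used \eqref{eq:BT} for $p_1\leq16p_0^2$, and the Brun--Titchmarsh inequality together with $\theta>1$ for larger $p_1$. Finally, sum over the $p_0\in\cA_q$ up to $y$ and over the $p_0>y$ which are not good.
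\end{proof}

\subsection{Location of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $S_q(x)\leq\log_2x+O(1)$, we may assume that $q$ is large. Let $Q=\log q$, $t_0=Q(\log Q)^{0.95}$, and $y_i=\exp(2^it_0)$. Summing \eqref{eq:FKL} over dyadic ranges gives
\begin{align*}
S_q(y_0)\ll\frac{t_0}q\exp\left(\frac{Ct_0\log_2t_0}{\log t_0}\right)=q^{-1+o(1)}\,.
\end{align*}
As long as $\log y_i<Q(\log Q)^{10}$, apply Proposition~\ref{prop:middle} with $y=y_i$ and $u=t/Q$. This value of $u$ is allowed because $\tau\sim\log Q$, and it gives $e^{-t/u}=1/q\leq S_q(y_i)$. Therefore
\begin{align*}
S_q(y_{i+1})\leq2\exp\big(2Q/\sqrt{\log Q}\big)S_q(y_i)\,.
\end{align*}
After $O(\log_2Q)$ steps, we reach a number $y$ with $Q(\log Q)^{10}\leq t\leq2Q(\log Q)^{10}$ and $S_q(y)\leq q^{-1+o(1)}$. For this $y$ we have $e^{-t/\tau^9}\leq1/q$, so Proposition~\ref{prop:large} gives the unconditional bound.

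Now assume EH. Fix $\delta>0$ and take $y=\exp(q^\delta)$. The unconditional bound gives $S_q(y)\ll q^{-1+\delta+\delta\theta_0}$. The second part of Proposition~\ref{prop:large}, with $K=1/\delta$, then gives
\begin{align*}
S_q(x)\ll(\log x)^\theta q^{-1+\delta(\theta_0+2)}\,.
\end{align*}
Take $\delta=\epsilon/(\theta_0+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0.64<2^{-0.64}$, Theorem~\ref{thm:lower} applies with $\vartheta=1/2$ and $c=0.64$. Under EH, it applies with every $c<1$. Theorem~\ref{thm:upper} with $\epsilon=1/2$ shows that $C_0=2\theta_0+1$ is allowed. Under EH, given $\epsilon>0$, choose $\theta>1$ and $\epsilon'>0$ with $\theta<(1+\epsilon)(1-\epsilon')$. Then $\varrho_q(x)\ll(\log x)^\theta q^{-1+\epsilon'}$, which tends to $0$ uniformly for $q\geq(\log x)^{1+\epsilon}$.
\end{proof}

\section{Future work and open questions}

\begin{itemize}
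\item It remains open to remove EH from Theorem~\ref{thm:main}. The hypothesis is used only through \eqref{eq:loglevel}, for prime moduli and the residue class $1$. It is natural to ask whether the methods of~\cite{OAI} can supply a substitute with a saving of an arbitrary power of the logarithm.
\item A prime $p$ ends at most $2\log p/\log2$ chains~\cite{FKL}, so Theorem~\ref{thm:upper} also gives $N(X;q)\ll_\epsilon q^\epsilon X(\log X)^{\theta_0+1}$ for $X\geq3$. Ford, Konyagin, and Luca conjecture that $N(X;q)\ll X$. Our arguments do not remove the factor $q^\epsilon$.
\item Under EH, the transition takes place at $q=(\log x)^{1+o(1)}$. The heuristic of Section~1.1 suggests that $\varrho_q(x)$ stays away from $0$ and $1$ when $q$ is of order $\log x$. We do not know whether it then converges to a function of $q/\log x$.
\end{itemize}

\end{document}
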